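\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ang}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\e}{\epsilon}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}

\title{A direct proof that uniform Cayley graphs\\ have small eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a one-page, self-contained proof of the theorem of Conlon and Zhao that the nontrivial eigenvalues of an $\e$-uniform Cayley graph of degree $d$ are at most $8\e d$ in absolute value. The proof rounds a Gaussian eigenvector to a pair of vertex sets, using a form of Krivine's rounding in which one Gaussian integral replaces the power series and tensor products. It applies without change to vertex-transitive graphs.
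\end{abstract}

\section{Introduction} \label{sec:intro}

Two standard ways of saying that a graph looks random are that its edges are evenly distributed and that its nontrivial eigenvalues are small. For dense graphs, these are among the properties that Chung, Graham, and Wilson~\cite{CGW89} showed to be equivalent. This note is about a class of graphs in which the equivalence holds at every density.

Let $\Gamma$ be a $d$-regular graph on a set $V$ of $n$ vertices. For $S,T \subseteq V$, write $e(S,T)$ for the number of adjacent pairs in $S \times T$. We call $\Gamma$ \emph{$\e$-uniform} if
\[
\left| e(S,T) - \frac{d}{n}|S||T| \right| \le \e dn
\]
for all $S$ and $T$. The \emph{nontrivial eigenvalues} of $\Gamma$ are the eigenvalues of its adjacency matrix that remain when one copy of $d$ is removed. If they all lie in $[-\lambda,\lambda]$, then $\Gamma$ is an \emph{$(n,d,\lambda)$-graph}.

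By the expander mixing lemma, an $(n,d,\e d)$-graph is $\e$-uniform. In sparse graphs, however, even distribution of the edges need not force small eigenvalues, as Krivelevich and Sudakov~\cite{KS06} showed (see~\cite{CZ17} for a regular example). Kohayakawa, R\"odl, and Schacht~\cite{KRS16} discovered that it does so in Cayley graphs of abelian groups, and Conlon and Zhao~\cite{CZ17} removed the commutativity assumption. Here a \emph{Cayley graph} has a finite group as its vertex set, with $u$ adjacent to $v$ when $uv^{-1}$ lies in a fixed set closed under inverses. Right multiplications are automorphisms, so such a graph is \emph{vertex transitive}: any vertex can be sent to any other by an automorphism.

\begin{theorem}[Conlon--Zhao] \label{thm:cz}
Let $\Gamma$ be a Cayley graph or, more generally, a vertex-transitive graph, with $n$ vertices and degree $d$. If $\Gamma$ is $\e$-uniform, then it is an $(n,d,\lambda)$-graph with $\lambda \le 8\e d$.
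\end{theorem}

We prove this by writing each eigenvalue exactly as a multiple of an expected discrepancy. Throughout, $c = \log(1+\sqrt2) = 0.881\dots$, so that $\sinh c = 1$.

\begin{theorem} \label{thm:main}
Let $\mu$ be a nontrivial eigenvalue of a vertex-transitive graph with $n$ vertices and degree $d$. Then there is a random pair of vertex sets $(S,T)$ such that
\[
\EE\left[ e(S,T) - \frac{d}{n}|S||T| \right] = \frac{c}{2\pi}\, \mu n.
\]
\end{theorem}

In an $\e$-uniform graph, the left-hand side has absolute value at most $\e dn$. Therefore $|\mu| \le (2\pi/c)\e d \le 7.13\,\e d$, which gives Theorem~\ref{thm:cz}.

For comparison, the argument in~\cite{CZ17} has four steps. It passes from the cut norm to the $\infty \to 1$ norm, and then to a semidefinite relaxation by Grothendieck's inequality~\cite{G53}. It identifies this relaxation with the spectral norm for Cayley graphs, either by representation theory or by a short averaging argument due to Naor and Raghavendra. Finally, it lifts a vertex-transitive graph to a Cayley graph. Bannink, Bri\"et, Labib, and Maassen~\cite{BBLM20} merged the last two steps by using the factorization form of Grothendieck's inequality. Both proofs quote that inequality and obtain the constant $4K_\G$, where $K_\G$ is the real Grothendieck constant. To reach $8$, the bounds on $K_\G$ of Grothendieck and of Rietz~\cite{R74} are not enough. The bound $K_\G \le \pi/(2c)$ of Krivine~\cite{K77} suffices, and it is proved by realizing the Taylor series of the sine in an infinite direct sum of tensor powers (see~\cite{AN06, FLZ18}).

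Our proof needs no matrix norms, relaxation, lifting, or tensor powers. Beyond linear algebra, its only inputs are the moment generating function of a Gaussian vector and the length of the overlap of two semicircles. We prove a rounding lemma in Section~\ref{sec:angles} and apply it to a random eigenvector in Section~\ref{sec:cayley}, which completes the proof. Section~\ref{sec:weighted} recovers the weighted and bipartite results of~\cite{CZ17} from the same lemma. The appendix contains a second, deterministic proof, which gives only the weaker constant $16$.

We emphasize that the idea behind the rounding is not new. Cutting by a random hyperplane goes back to Grothendieck, and arranging for the inner products to be sines is Krivine's idea. Indeed, Lemma~\ref{lem:round} is a probabilistic form of Krivine's bound. Something of this strength is to be expected, since it is shown in~\cite{BBLM20} that $4K_\G$ is the optimal constant in a weighted version of Theorem~\ref{thm:cz}. Our contributions are the proof of the lemma using the random variables $\sinh g$ and $\sin g$, which we have not seen elsewhere, and the direct passage from an eigenspace to vertex sets. That passage uses the standard fact that the eigenprojections have constant diagonal, which van Dam and Sotirov~\cite{DS16} used in a similar way to evaluate the semidefinite relaxation of max-cut.

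\section{Angles and half-spaces} \label{sec:angles}

The following lemma turns the covariances of a Gaussian vector into the joint probabilities of two random sets.

\begin{lemma} \label{lem:round}
Let $V$ be a finite set and let $(g_u)_{u \in V}$ be jointly Gaussian real random variables, each with mean $0$ and variance $c$. Then there is a random pair $(S,T)$ of subsets of $V$ such that, for all $u,v \in V$, we have $\PP(u \in S) = \PP(v \in T) = 1/2$ and
\[
\PP(u \in S,\ v \in T) = \frac14 + \frac{\EE[g_u g_v]}{2\pi}.
\]
\end{lemma}

\begin{proof}
We regard the random variables $\sinh g_u$ and $\sin g_u$, for $u \in V$, as vectors in the finite-dimensional Euclidean space $H$ that they span, with inner product $\ang{X,Y} = \EE[XY]$.

Fix $u,v \in V$ and put $t = \EE[g_u g_v]$, so that $|t| \le c < \pi/2$. The Gaussian moment generating function is
\[
\EE\, e^{a g_u + b g_v} = e^{c(a^2+b^2)/2 + abt} \qquad (a,b \in \CC).
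\]
Taking imaginary parts at $(a,b) = (\pm 1, i)$ gives $\EE[e^{\pm g_u} \sin g_v] = \pm \sin t$. The values at $(\pm 2,0)$ and $(0,2i)$ give $\EE \cosh 2g_u = e^{2c}$ and $\EE \cos 2g_v = e^{-2c}$. Since $\sinh c = 1$, it follows that
\[
\EE[\sinh g_u \sin g_v] = \sin t, \qquad
\EE \sinh^2 g_u = \frac{e^{2c}-1}{2} = e^{c}, \qquad
\EE \sin^2 g_v = \frac{1-e^{-2c}}{2} = e^{-c}.
\]
Hence the angle between the vectors $\sinh g_u$ and $\sin g_v$ has cosine $\sin t$, so it equals $\pi/2 - t$.

Now choose a unit vector $\xi \in H$ uniformly at random and set
\[
S = \{u \in V : \ang{\xi, \sinh g_u} > 0\}, \qquad T = \{v \in V : \ang{\xi, \sin g_v} > 0\}.
\]
The projection of $\xi$ onto the plane spanned by $\sinh g_u$ and $\sin g_v$ has a uniformly random direction. Each of the events $u \in S$ and $v \in T$ says that this direction lies in a certain semicircle, and so has probability $1/2$. The midpoints of the two semicircles are at angle $\pi/2 - t$, so they overlap in an arc of length $\pi/2 + t$. Dividing by $2\pi$ gives the result.
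\end{proof}

\section{Cayley graphs and transitive graphs} \label{sec:cayley}

Symmetry is used only to find a Gaussian eigenvector whose coordinates all have the same variance.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be the adjacency matrix, let $J$ be the all-ones matrix, and put $B = A - \frac dn J$. The entries of $B$ sum to zero, and $\mu$ is an eigenvalue of $B$. Let $P$ be the orthogonal projection onto the $\mu$-eigenspace of $B$. The permutation matrix of any automorphism commutes with $B$, and hence with $P$. By transitivity, the diagonal entries of $P$ are therefore all equal to $p := (\Tr P)/n > 0$.

Let $z$ be a standard Gaussian vector in $\RR^V$ and put $g = \sqrt{c/p}\, Pz$. Then $Bg = \mu g$. The covariance matrix of $g$ is $(c/p)P$, so each $g_u$ has variance $c$. For the sets $S$ and $T$ given by Lemma~\ref{lem:round},
\[
\EE\left[ e(S,T) - \frac dn |S||T| \right]
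= \sum_{u,v} B_{uv} \left( \frac14 + \frac{\EE[g_u g_v]}{2\pi} \right)
= \frac{\EE[g^\top B g]}{2\pi}
= \frac{\mu}{2\pi} \sum_u \EE[g_u^2]
= \frac{c}{2\pi}\, \mu n. \qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:cz}.

\begin{remark}
The same proof works for \emph{walk-regular} graphs, those in which every power of $A$ has constant diagonal. Indeed, $B^k = A^k - \frac{d^k}{n} J$ for $k \ge 1$ and $P$ is a polynomial in $B$, so $P$ again has constant diagonal. In particular, Theorems~\ref{thm:cz} and~\ref{thm:main} hold for all distance-regular graphs, even those with no nontrivial automorphism.
\end{remark}

\section{Weighted and bipartite analogues} \label{sec:weighted}

Let $M$ be a real $m \times n$ matrix. Write $\|M\|$ for its largest singular value, and define its \emph{cut norm} and \emph{Grothendieck norm} by
\[
\|M\|_\cut = \max_{S,T} \Bigl| \sum_{u \in S,\, v \in T} M_{uv} \Bigr|
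\qquad \text{and} \qquad
\|M\|_\G = \sup_{|a_u|, |b_v| \le 1} \Bigl| \sum_{u,v} M_{uv} \ang{a_u,b_v} \Bigr|.
\]
Here $S$ and $T$ are sets of rows and columns, and the $a_u$ and $b_v$ are vectors in a Euclidean space of any dimension, with norm $|\cdot|$. We will use the simple bound
\begin{equation} \label{eq:four}
|x^\top M y| \le 4\|M\|_\cut \qquad \text{for all } x \in [-1,1]^m,\ y \in [-1,1]^n.
\end{equation}
By bilinearity, it is enough to check this for $\pm1$-valued $x$ and $y$. In that case, the signs split $M$ into four blocks, each contributing at most $\|M\|_\cut$.

An \emph{automorphism} of $M$ is a pair of permutation matrices $(Q,R)$ with $QM = MR$. We call $M$ \emph{bitransitive} if its automorphisms act transitively on the rows and on the columns, and \emph{vertex transitive} if it is square and the automorphisms with $Q = R$ already do so. The next theorem contains Theorem~2.2 and Corollary~2.3 of~\cite{CZ17}, together with their bipartite versions. It does not assume that $M$ is symmetric.

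\begin{theorem} \label{thm:weighted}
Every bitransitive real $m \times n$ matrix $M$ satisfies
\[
\|M\|_\cut \le \|M\|_\G = \sqrt{mn}\, \|M\| \le \frac{2\pi}{c}\, \|M\|_\cut.
\]
\end{theorem}

\begin{proof}
We may assume that $\sigma := \|M\| > 0$. The first inequality is immediate. Applying $|x^\top M y| \le \sigma |x||y|$ to each coordinate of the vectors $a_u$ and $b_v$, and then the Cauchy--Schwarz inequality, gives $\|M\|_\G \le \sigma\sqrt{mn}$.

Let $P$ be the orthogonal projection onto the $\sigma^2$-eigenspace of $M^\top M$. If $(Q,R)$ is an automorphism, then $R$ commutes with $M^\top M$ and hence with $P$, and so $Q$ commutes with $MPM^\top$. Thus both $P$ and $MPM^\top$ have constant diagonal. As in Section~\ref{sec:cayley}, let $y$ be a multiple of $Pz$ whose coordinates have variance $c$, and put $x = \sqrt{m/n}\, My/\sigma$. The covariance matrix of $x$ is a multiple of $MPM^\top$ and $|x|^2 = (m/n)|y|^2$, so the coordinates of $x$ also have variance $c$. Moreover,
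\[
\sum_{u,v} M_{uv}\, \EE[x_u y_v] = \sqrt{m/n}\; \sigma\, \EE|y|^2 = c\sigma\sqrt{mn}.
\]
Viewing the random variables $x_u/\sqrt c$ and $y_v/\sqrt c$ as unit vectors, we obtain $\|M\|_\G \ge \sigma\sqrt{mn}$.

Finally, apply Lemma~\ref{lem:round} to the $m+n$ coordinates of $x$ and $y$ together. Put $s_u = 2\cdot 1_S(u) - 1$ for each row $u$ and $t_v = 2 \cdot 1_T(v) - 1$ for each column $v$. Then
\[
\EE[s_u t_v] = 4\,\PP(u \in S,\ v \in T) - 1 = \frac{2}{\pi}\, \EE[x_u y_v].
\]
By~\eqref{eq:four}, it follows that $(2c/\pi) \sigma\sqrt{mn} = \EE[s^\top M t] \le 4\|M\|_\cut$.
\end{proof}

\appendix

\section{Deterministic proof} \label{sec:det}

At the cost of a factor of two, Theorem~\ref{thm:cz} can be proved with no Gaussians or rounding at all. Applied to $B = A - \frac dn J$ and combined with~\eqref{eq:four}, the following result gives $\lambda \le 16\e d$.

\begin{theorem} \label{thm:det}
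If $B$ is a symmetric vertex-transitive real $n \times n$ matrix, then $|x^\top B x| \ge n\|B\|/4$ for some $x \in [-1,1]^n$.
\end{theorem}

Discarding the case $B = 0$ and replacing $B$ by $-B$ if necessary, we assume that $\lambda := \|B\|$ is a positive eigenvalue of $B$. We first show that a large eigenvalue cannot be destroyed by deleting a few vertices. The remainder term below is handled as in Rietz's proof of Grothendieck's inequality~\cite{R74}.

\begin{lemma} \label{lem:restrict}
For every nonempty set $F$ of indices, there is a nonzero vector $z$ supported on $F$ with $z^\top B z \ge (2|F|/n - 1)\lambda |z|^2$.
\end{lemma}

\begin{proof}
Let $f$ be a unit vector with $Bf = \lambda f$. As $f$ is replaced by its images under the automorphisms $(Q,Q)$, the quantity $p = \sum_{u \in F} f_u^2$ has average $|F|/n$. We may therefore assume that $p \ge |F|/n$. Let $z$ agree with $f$ on $F$ and vanish elsewhere. Since $z^\top f = |z|^2 = p$, we have $z = pf + r$, where $r$ is orthogonal to $f$ and $|r|^2 = p - p^2$. Hence
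\[
z^\top B z = \lambda p^2 + r^\top B r \ge \lambda p^2 - \lambda(p - p^2) = (2p-1)\lambda|z|^2. \qedhere
\]
\end{proof}

To pass from principal submatrices to the cube, we maximize a penalized quadratic form. This device is due to Janzer, Tomon, and Yip~\cite[Section~3]{JTY26}. They fix the penalty, while we let it vary in order to improve the constant.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
For $0 \le t \le 1$, let $\Phi(t)$ be the maximum of $q_t(x) = x^\top B x - t\lambda|x|^2$ over $[-1,1]^n$. Let $x$ attain this maximum and put $F = \{u : |x_u| < 1\}$. If $z$ is supported on $F$ and $\delta > 0$ is small, then $x \pm \delta z$ lie in the cube, so
\[
2\delta^2 q_t(z) = q_t(x+\delta z) + q_t(x - \delta z) - 2q_t(x) \le 0.
\]
Lemma~\ref{lem:restrict} now gives $2|F|/n - 1 \le t$, which also holds if $F$ is empty. Thus $|x|^2 \ge n - |F| \ge (1-t)n/2$ and, for $0 \le s \le t$,
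\[
\Phi(s) \ge q_s(x) \ge \Phi(t) + (t-s)(1-t)\frac{\lambda n}{2}.
\]
Sum this over $(s,t) = ((j-1)/k,\, j/k)$ for $j = 1, \dots, k$. Since $\Phi(1) \ge q_1(0) = 0$, we get $\Phi(0) \ge (1 - 1/k)\lambda n/4$. Letting $k \to \infty$ completes the proof.
\end{proof}

\end{document}
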